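# The metric entropy of the subspaces of a Banach space: a problem of Pisier

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and notation.

All spaces are real, and $X$ stands for an infinite-dimensional Banach space with unit ball $B_X$. Let ${\cal M}_n$ be the class of $n$-dimensional normed spaces, with the Banach–Mazur distance $d$. We write $S_n(X)$ for the class of $n$-dimensional subspaces of $X$, and $SQ_n(X)$ for the class of $n$-dimensional spaces $W/V$, where $V\subseteq W$ are closed subspaces of $X$.

For ${\cal C}\subseteq{\cal M}_n$ and $r>1$, let $N({\cal C},r)$ be the least number of balls $\{E: d(E,F)\le r\}$, $F\in{\cal M}_n$, that cover ${\cal C}$. Put
$$H({\cal C},r)=\log\log\big(3N({\cal C},r)\big).$$

The Euclidean norm is $|\cdot|$, dual norms carry a star, $[m]=\{1,\dots,m\}$, and $(\varepsilon_l)$ are independent random signs. For a normed space $Y$, $d_\ell(Y)$ is the supremum of $d(E,\ell_2^{\dim E})$ over its subspaces of dimension at most $\ell$. The space $X$ is *asymptotically Hilbertian* if there is $K$ such that, for every $\ell$, some closed subspace $Y$ of finite codimension has $d_\ell(Y)\le K$. For type and cotype see [TJ].

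Pisier [Pi3] proved that $H({\cal M}_n,r)$ has order $n$ for each fixed $r$. The lower bound also follows from [LRT]. At the end of §1 of [Pi3] he posed the problem of characterizing the spaces $X$ such that
$$H(S_n(X),r)=o(n)\tag{P}$$
for some, or for all, $r>1$. He posed the same problem for
$$H(SQ_n(X),r)=o(n).\tag{Q}$$
(His balls are open and centred in the class. This does not affect the conditions "for some $r$" and "for all $r$".)

He observed that $L_p$, $1\le p<\infty$, satisfies (P), that (P) forces finite cotype, and that (Q) forces nontrivial type. He asked whether, conversely, finite cotype implies (P). He compared this question with his dichotomy conjecture on subspaces of $\ell_\infty^N$, for which an affirmative solution has recently been announced [PD].

The closest construction we know is due to Huang and Tikhomirov [H-T]. They obtain a space of finite cotype containing $n$-dimensional subspaces at mutual distance $cn$. Their building blocks are quotients of $\ell_1^{Cn}$, a class for which $H=O(\log n)$, so these blocks do not decide the question.

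We characterize both conditions, answer the question on cotype in the negative, and determine what type and cotype do imply. The characterization uses two numbers.

* $\nu_X(n,r)$ is the supremum of the $m$ for which there are $v_1,\dots,v_m\in\mathbb R^n$ with the following property. For every $\sigma\subseteq[m]$, some linear map $T:\mathbb R^n\to X$ satisfies
$$\|Tv_i\|\ge r\quad(i\in\sigma),\qquad \|Tv_j\|\le1\quad(j\notin\sigma).$$

* $\mu_X(n,r)$ is the supremum of the $m$ for which there is an $m\times m$ matrix $M$, of rank at most $n$ and with all diagonal entries $1$, with the following property. For every $\sigma\subseteq[m]$ there are $x_j\in B_X$ and $f_i\in r^{-1}B_{X^*}$ such that
$$M_{ij}=f_i(x_j)\qquad(i\in\sigma,\ j\notin\sigma).$$

We prove three theorems.

**Theorem 1.** *Let $({\cal C},\lambda)$ be either $(S_n(X),\nu_X)$ or $(SQ_n(X),\mu_X)$. For $r>1$, $0<\epsilon\le1$ and $L=n\log(20n/\epsilon)$,*
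$$\tfrac12\lambda(n,(1+\epsilon)r)-2nL\le\log N({\cal C},r),\qquad \log N({\cal C},(1+\epsilon)r)\le6L^2\lambda(n,r).$$
*Hence (P) holds for some (all) $r>1$ if and only if $\log\nu_X(n,r)=o(n)$ for some (all) $r>1$. The same is true of (Q) and $\mu_X$.*

**Theorem 2.** *Let $1<p\le2\le q<\infty$ and $\alpha=1/p-1/q>0$.*

*i) If $X$ has type $p$ and cotype $q$, then for all $n$ and all $r\ge2$,*
$$H(SQ_n(X),r)\le C(X,p,q)\Big(\frac n{r^{1/\alpha}}+\log 2n\Big).$$

*ii) If $\alpha<1/2$, there are $c>0$ and a separable reflexive space $X$ of type $p$ and cotype $q$ such that, for $n\ge2$ and $1<r\le c(n/\log n)^\alpha$,*
$$H(S_n(X),r)\ge c\,\frac n{r^{1/\alpha}}.$$

**Theorem 3.** *i) Let $1\le\omega(\ell)\to\infty$. There is a space $X$ with $d_\ell(X)\le C\omega(\ell)$ for all $\ell$, $C$ an absolute constant, such that $\liminf_n H(S_n(X),r)/n>0$ for every $r>1$.*

*ii) Every asymptotically Hilbertian space satisfies (Q), and hence (P), for some $r$.*

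By Theorem 2 there are spaces of cotype 2, and spaces of type 2, that fail (P) and (Q) at every radius. Since $S_n(X)\subseteq SQ_n(X)$, its two estimates match up to constants, for both classes, in their common range.

Theorem 3 shows that no unbounded restriction on the growth of $d_\ell(X)$ implies (P). Its second part covers all weak Hilbert spaces, which are asymptotically Hilbertian by a theorem of Johnson ([Pi2], Chapter 14).

Our lower bounds combine random vectors with a volumetric count of operators, a scheme that goes back to Gluskin [Gl]. The device of attaching a norm to each subset of an almost orthogonal system is taken from [Pi3]. The new point is to make the distortion large while the type and cotype constants stay bounded.

We often use the volume bound: a $\delta$-separated subset of a ball of radius $R$ in a normed space of dimension at most $n$ has at most $(1+2R/\delta)^n$ points. In particular the ball has a $\delta$-net of at most that size.

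## 2. A characterization by shattering.

This section is devoted to Theorem 1. The number $\nu_X$ is a version of the fat-shattering dimension of learning theory. We start with a variant of the counting argument in [Pi3].

**Lemma 4.** *Let ${\cal C}\subseteq{\cal M}_n$, $r>1$, $0<\epsilon\le1$, and let $v_1,\dots,v_m$ span a space $U$ of dimension at most $n$. Suppose that, whenever $(v_j)_{j\notin\sigma}$ spans $U$, there are $E\in{\cal C}$ and a linear map $T:U\to E$ with $\|Tv_i\|\ge(1+\epsilon)r$ for $i\in\sigma$ and $\|Tv_j\|\le1$ for $j\notin\sigma$. Then*
$$N({\cal C},r)\ge2^{m-n}(7n/\epsilon)^{-n^2}.$$

**Proof:** Let $e=\dim U$. Reorder so that $v_1,\dots,v_e$ has maximal determinant, in absolute value, among the $e$-tuples of our vectors. By Cramer's rule each $v_j$ has coordinates of modulus at most $1$ in this basis.

Fix a minimal covering of $\cal C$. For each of its centres $F$, cover $rB_F$ by at most $(7n/\epsilon)^n$ balls of radius $\epsilon r/(3n)$.

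Let $\sigma\subseteq\{e+1,\dots,m\}$. Composing $T$ with a suitable isomorphism onto a centre $F$, we obtain $T_\sigma:U\to F$ with
$$\|T_\sigma v_i\|\ge(1+\epsilon)r\quad(i\in\sigma),\qquad\|T_\sigma v_j\|\le r\quad(j\notin\sigma).$$
Record $F$ and, for each $l\le e$, one of the small balls containing $T_\sigma v_l$. If $\sigma$ and $\sigma'$ have the same record, then $\|T_\sigma v_j-T_{\sigma'}v_j\|\le2\epsilon r/3$ for every $j$, so $\sigma=\sigma'$. There are at least $2^{m-n}$ sets and at most $N({\cal C},r)(7n/\epsilon)^{n^2}$ records. ///

The next lemma is the disambiguation theorem of Alon, Hanneke, Holzman and Moran [A-H-H-M], whose short proof we include. It was used in [A-M-M-S-W] to estimate covering numbers of function classes without loss in the scale.

A family $\cal G$ of maps $D\to\{0,1,*\}$ *shatters* $A\subseteq D$ if every map $A\to\{0,1\}$ is the restriction of a member of $\cal G$. Two maps *conflict* if at some point one equals $0$ and the other equals $1$.

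**Lemma 5.** *Suppose $D$ is finite and $\cal G$ shatters no set with more than $\lambda$ points. Then $\cal G$ can be split into at most $(|D|+1)^{\lambda\log_2(|D|+1)}$ classes, none of which contains two conflicting maps.*

**Proof:** For ${\cal A}\subseteq{\cal G}$ let $w({\cal A})$ be the number of sets shattered by $\cal A$. Thus $w({\cal G})\le(|D|+1)^\lambda$, and $w({\cal A})\ge1$ if ${\cal A}\neq\emptyset$. Put ${\cal A}_{z,b}=\{g\in{\cal A}:g(z)=b\}$. Then
$$w({\cal A})\ge w({\cal A}_{z,0})+w({\cal A}_{z,1}).$$
Indeed, a set $A$ shattered by either subfamily omits $z$ and is shattered by $\cal A$. If both subfamilies shatter it, then $\cal A$ also shatters $A\cup\{z\}$.

Given $g\in\cal G$, start with ${\cal A}={\cal G}$ and run through $D$ in a fixed order. At $z$ choose $b\in\{0,1\}$ maximizing $w({\cal A}_{z,b})$, with $b=0$ in case of a tie. If $g(z)=1-b$, mark $z$ and replace $\cal A$ by ${\cal A}_{z,1-b}$. Otherwise leave $\cal A$ unchanged.

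Each mark at least halves $w({\cal A})$, and $g$ stays in $\cal A$. So there are at most $\lambda\log_2(|D|+1)$ marks. The set of marked points determines the whole run. It therefore determines a map $D\to\{0,1\}$, equal to $1-b$ at marked points and to $b$ elsewhere, which agrees with $g$ wherever $g\ne*$. Classify the members of $\cal G$ by their marked sets. ///

**Proof of Theorem 1:** *The first inequality.* For $S_n(X)$ it follows directly from Lemma 4.

For $SQ_n(X)$, take a matrix $M$ as in the definition of $\mu_X(n,(1+\epsilon)r)$. Let $v_j$ be its columns and $U$ their span. Suppose $(v_j)_{j\notin\sigma}$ spans $U$, take the corresponding $x_j,f_i$, and set
$$W={\rm span}\{x_j:j\notin\sigma\},\qquad V=\{x\in W:f_i(x)=0\ \hbox{ for all } i\in\sigma\}.$$
If $\sum_{j\notin\sigma}a_jv_j=0$, then $\sum_{j\notin\sigma} a_jx_j\in V$. Hence $Tv_j=x_j+V$, $j\notin\sigma$, defines a linear map of $U$ onto $W/V$.

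For $i\in\sigma$, the functional $f_i\circ T$ agrees with the $i$-th coordinate on a spanning set, and so on all of $U$. Thus $f_i(Tv_i)=M_{ii}=1$, and $\|Tv_i\|\ge(1+\epsilon)r$. Since $W/V$ lies in an $n$-dimensional subspace of $X/V$, Lemma 4 applies.

*The second inequality.* Write $R=(1+\epsilon)r$ and $\eta=\epsilon/8$. By John's theorem, represent each member of $\cal C$ by a norm $a$ on $\mathbb R^n$ with $n^{-1/2}|x|\le a(x)\le|x|$.

Take Euclidean $(\eta/\sqrt n)$-nets in $\sqrt nB_{\ell_2^n}$ and in $B_{\ell_2^n}$, each with at most $(17n/\epsilon)^n$ points. Let $D$ consist of the pairs
$$(v,\varphi)=\Big(\frac{x'}{1+\eta},\ \frac{(1+\eta)y'}{\langle x',y'\rangle}\Big),$$
with $x'$ in the first net, $y'$ in the second, and $\langle x',y'\rangle>0$. Then $\langle v,\varphi\rangle=1$ and $\log(|D|+1)\le2L$. Define
$$g_a(v,\varphi)=\begin{cases}0&\text{if }a(v)<1,\\ 1&\text{if }a^*(\varphi)\le1/r,\\ *&\text{otherwise.}\end{cases}$$
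The first two cases exclude each other.

Suppose the maps $g_a$ shatter $(v_i,\varphi_i)_{i\le m}$. For each $\sigma$ there is then a norm $a$ in our family with $a(v_j)<1$ for $j\notin\sigma$ and $a^*(\varphi_i)\le1/r$ for $i\in\sigma$. In particular $a(v_i)\ge r$ for $i\in\sigma$, so $m\le\nu_X(n,r)$ when ${\cal C}=S_n(X)$.

When ${\cal C}=SQ_n(X)$, write $(\mathbb R^n,a)=W/V$. Lift the $v_j$, $j\notin\sigma$, to $B_X$, and extend the $\varphi_i$, $i\in\sigma$, from $W$ to $X$ by the Hahn–Banach theorem. The matrix $M_{ij}=\langle v_j,\varphi_i\rangle$ shows that $m\le\mu_X(n,r)$.

By Lemma 5, our norms fall into at most $\exp(6L^2\lambda(n,r))$ classes without conflicts.

**Claim.** *If $a$ and $b$ lie in the same class, then $b\le Ra$.*

Granting the Claim, the supremum $\bar a$ of the norms in a class satisfies $a\le\bar a\le Ra$ for each member $a$. So each class lies in one ball of radius $R$, and the theorem follows. ///

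**Proof of the Claim:** Otherwise there are $x,y$ with $a(x)<1$, $b^*(y)=1$ and $\langle x,y\rangle>R$. We have $|x|\le\sqrt n$ and $|y|\le1$. Their approximations $x',y'$ in the nets satisfy
$$a(x')<1+\eta,\qquad b^*(y')\le1+\eta,\qquad\langle x',y'\rangle>R-2\eta\ge R(1-2\eta).$$
Since $(1+\eta)^2\le(1+\epsilon)(1-2\eta)$, the associated pair has $a(v)<1$ and $b^*(\varphi)\le1/r$. Thus $g_a$ and $g_b$ conflict. ///

## 3. The entropy under type $p$ and cotype $q$.

We turn to Theorem 2. Both parts use the following consequence of Pisier's $K$-convexity theorem [Pi1], where $1/q+1/q'=1$:

(K) *If a Banach space has type $p>1$ and cotype $q<\infty$, then its dual has type $q'$.*

For the upper estimate, let $t_k(X)$ be the least $t$ such that
$$\Big(\mathbb E\Big\|\sum_{l=1}^k\varepsilon_lx_l\Big\|^2\Big)^{1/2}\le t\sqrt k\qquad(x_1,\dots,x_k\in B_X).$$
The packing of sparse vectors in the next proof is familiar from lower bounds for Gelfand widths [F-P-R-U].

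**Proposition 6.** *We always have $\mu_X(n,4/3)\le9^n$. If $r\ge64\,t_k(X)t_k(X^*)$, then*
$$\mu_X(n,r)\le4k\cdot100^{n/k}.$$

**Proof:** Let $M$ be an $m\times m$ matrix as in the definition of $\mu_X(n,r)$. Its off-diagonal entries have modulus at most $1/r$. For $r=4/3$ its rows are $\frac14$-separated points of the unit ball of a subspace of $\ell_\infty^m$ of dimension at most $n$. This gives the first assertion.

For the second, assume $m\ge k$ and write $t=t_k(X)$, $t_*=t_k(X^*)$. Let $x_j^\sigma,f_i^\sigma$ be the vectors and functionals attached to $\sigma$. Complete them by $x_j^\sigma=0$ for $j\in\sigma$ and $f_i^\sigma=0$ for $i\notin\sigma$. For a uniformly random $\sigma$,
$$M_{ij}-\delta_{ij}=4\,\mathbb E_\sigma f_i^\sigma(x_j^\sigma)\qquad(i,j\in[m]).$$
Hence, for $a,b\in\mathbb R^m$,
$$|\langle a,Mb\rangle-\langle a,b\rangle|\le4\Phi(a)\Psi(b),\tag1$$
where
$$\Phi(a)^2=\mathbb E_\sigma\Big\|\sum_i a_if_i^\sigma\Big\|^2,\qquad\Psi(b)^2=\mathbb E_\sigma\Big\|\sum_j b_jx_j^\sigma\Big\|^2.$$

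Let $I\subseteq[m]$ have $k$ elements. Over the vectors $a$ with entries $\pm1$ on $I$ and $0$ elsewhere, the average of $r^2\Phi(a)^2/t_*^2+\Psi(a)^2/t^2$ is at most $2k$. So one of them, $a_I$, satisfies
$$\Phi(a_I)\le t_*\sqrt{2k}/r,\qquad\Psi(a_I)\le t\sqrt{2k}.\tag2$$

Take a maximal family $\cal I$ of $k$-subsets of $[m]$ whose pairwise intersections have at most $k/2$ elements. The proportion of $k$-sets that meet a given one in more than $k/2$ points is at most $2^k(k/m)^{k/2}$. By maximality, $|{\cal I}|\ge(m/4k)^{k/2}$.

The matrix $G_{IJ}=\langle a_I,Ma_J\rangle/k$, $I,J\in\cal I$, has rank at most $n$. By (1) and (2),
$$|G_{II}-1|\le1/8,\qquad|G_{IJ}|\le5/8\quad(I\ne J).$$
In the supremum norm its rows are $\frac14$-separated and have norm at most $9/8$. Therefore $(m/4k)^{k/2}\le|{\cal I}|\le10^n$. ///

The examples are built on a standard property of random sign vectors.

**Lemma 7.** *Let $1\le k\le n$ and $m=\lfloor e^{n/(8k)}\rfloor$. There are Euclidean unit vectors $u_1,\dots,u_m\in\mathbb R^n$ such that*

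*i) $|\langle u_i,u_j\rangle|\le k^{-1/2}$ for $i\neq j$;*

*ii) $\sum_{i\in I}\langle x,u_i\rangle^2\le64|x|^2$ for all $x\in\mathbb R^n$ and all $I$ with $|I|\le k$.*

**Proof:** Assume $m\ge2$, and give the $u_i$ independent coordinates $\pm n^{-1/2}$. By Hoeffding's inequality, i) fails with probability at most $m^2e^{-n/(2k)}\le m^{-2}\le1/4$.

For fixed unit vectors $x\in\mathbb R^n$ and $y\in\mathbb R^I$, the probability that $\sum_I y_i\langle x,u_i\rangle>4$ is at most $e^{-8n}$. There are at most $m^k\le e^{n/8}$ nonempty sets $I$. For each of them take $\frac14$-nets of the two spheres, giving at most $81^n$ pairs $(x,y)$. With probability greater than $1/2$ all these sums are at most $4$. Each of the bilinear forms then has norm at most $8$, which is ii). ///

Fix one such system for each pair $(n,k)$. Let $0<\alpha<1/2$ and define $s\in(2,\infty)$ by $1/s=1/2-\alpha$. For $\sigma\subseteq[m]$, let $Z_\sigma$ be $\mathbb R^n$ with the norm
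$$\|x\|_\sigma=\max\Big\{k^{-\alpha}|x|,\ \max_{I\subseteq\sigma,\,|I|\le k}\Big(\sum_{i\in I}|\langle x,u_i\rangle|^s\Big)^{1/s}\Big\}.$$
By the definition and Lemma 7 i),
$$\|u_j\|_\sigma\le k^{-\alpha}\quad(j\notin\sigma),\qquad\|u_i\|_\sigma^*\le1\quad(i\in\sigma).\tag3$$

**Proposition 8.** *The type 2 and cotype $s$ constants of $Z_\sigma$, and the type $s'$ constant of $Z_\sigma^*$, are bounded independently of $n$, $k$ and $\sigma$.*

**Proof:** We omit the subscript of the norm. The positive constants $c,C,C'$ depend only on $s$. Put $\tau=k^{-1/s}$, so that $\tau^{s-2}=k^{-2\alpha}$. Let $h(t)=(|t|-\tau)_+^s$ and
$$F(x)=k^{-2\alpha}|x|^2+\sum_{i\in\sigma}h(\langle x,u_i\rangle),\qquad\Delta(x,y)=\frac{F(x+y)+F(x-y)}2-F(x).$$
The function $F$ is even, convex and of class $C^2$, and $F(0)=0$.

**Claim.**

*a) $F(x)\le2$ if $\|x\|\le1$.*

*b) $\Delta(x,y)\le C\|y\|^2$ if $\|x\|,\|y\|\le1/2$.*

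*c) $\Delta(x,y)\ge c\|y\|^s$ if $x\in\mathbb R^n$ and $\|y\|\le1$.*

We first deduce the proposition from the Claim. Let $x_1,\dots,x_\ell$ have norm at most $1/2$, and put $S_l=\sum_{j\le l}\varepsilon_jx_j$. Let $\rho$ be the first $l$ with $\|S_l\|>1/2$, and $\rho=\ell$ if there is none. Then $\|S_\rho\|\le1$. Since the event $\{\rho\ge l\}$ depends only on $\varepsilon_1,\dots,\varepsilon_{l-1}$,
$$\mathbb EF(S_\rho)=\sum_{l=1}^\ell\mathbb E\big[1_{\{\rho\ge l\}}\Delta(S_{l-1},x_l)\big].\tag4$$

*Type 2.* Normalize so that $\sum\|x_l\|^2=\delta^2$, with $\delta\le1/2$ to be chosen. By (4) and b), $\mathbb EF(S_\rho)\le C\delta^2$. By c), $F(S_\rho)=\Delta(0,S_\rho)\ge c\|S_\rho\|^s$. Hence
$$\mathbb P(\|S_\ell\|>1/2)\le\mathbb P(\|S_\rho\|>1/2)\le C'\delta^2.$$
If $\mathbb E\|S_\ell\|^2\ge1$, the inequalities of Kahane and Paley–Zygmund bound the left side below by an absolute constant $c_0>0$. Choose $\delta$ with $C'\delta^2<c_0$. Then $\mathbb E\|S_\ell\|^2<1$, so the type 2 constant is at most $1/\delta$.

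*Cotype $s$.* Normalize instead so that $\mathbb E\|S_\ell\|=1/8$. Then $\|x_l\|\le1/8$ for all $l$, and Doob's inequality gives $\mathbb P(\rho\ge l)\ge3/4$. By a), c) and (4),
$$2\ge\tfrac34c\sum_l\|x_l\|^s.$$

Finally, the $\ell_2$-sum of all the spaces $Z_\sigma$, over all $n,k,\sigma$, has type 2 and cotype $s$. Applying (K) to this sum gives the assertion about the duals. ///

**Proof of the Claim:** Let $\|z\|\le1$ and $I=\{i\in\sigma:|\langle z,u_i\rangle|>\tau\}$. Since $k\tau^s=1$, we have $|I|<k$. Only indices in $I$ contribute to the sum defining $F(z)$, which proves a). By Hölder's inequality,
$$F''(z)(y,y)\le2k^{-2\alpha}|y|^2+s(s-1)\sum_{i\in I}|\langle z,u_i\rangle|^{s-2}\langle y,u_i\rangle^2\le(2+s^2)\|y\|^2.$$
Taylor's formula gives b).

For c), we first note that
$$h(a+b)+h(a-b)-2h(a)\ge4^{1-s}|b|^s\qquad(a\in\mathbb R,\ |b|\ge4\tau).\tag5$$
Indeed, we may assume $a,b\ge0$. The left side equals $\int_{-b}^b(b-|t|)h''(a+t)\,dt$. The integrand is nonnegative, and $h''(a+t)\ge2(b/4)^{s-2}$ for $b/2\le t\le b$. This gives (5).

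Let $J=\{i\in\sigma:|\langle y,u_i\rangle|\ge4\tau\}$. By (5) and the convexity of $h$,
$$\Delta(x,y)\ge k^{-2\alpha}|y|^2+4^{-s}\sum_{i\in J}|\langle y,u_i\rangle|^s.$$
For any $I\subseteq\sigma$ with $|I|\le k$, Lemma 7 ii) now yields
$$\sum_{i\in I}|\langle y,u_i\rangle|^s\le\sum_{i\in J}|\langle y,u_i\rangle|^s+64(4\tau)^{s-2}|y|^2\le C\Delta(x,y).$$
If $\|y\|\le1$, we also have $(k^{-\alpha}|y|)^s\le k^{-2\alpha}|y|^2\le\Delta(x,y)$. This proves c). ///

To reach every pair $(p,q)$ we interpolate. Let $T_p^{(\ell)}$ and $C_q^{(\ell)}$ be the type and cotype constants computed with $\ell$ vectors and second moments.

**Lemma 9.** *Let $E_j=(\mathbb R^n,\|\cdot\|_j)$, $j=0,1$, and $0\le\theta\le1$. There is a space $E_\theta=(\mathbb R^n,\|\cdot\|_\theta)$ with the following properties.*

*i) $\|x\|_\theta\le\|x\|_0^{1-\theta}\|x\|_1^\theta$ for all $x$, and likewise for the dual norms.*

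*ii) If $1<p_0,p_1\le2$ and $1/p=(1-\theta)/p_0+\theta/p_1$, then for an absolute constant $C$,*
$$T_p^{(\ell)}(E_\theta)\le C\,T_{p_0}^{(\ell)}(E_0)^{1-\theta}\,T_{p_1}^{(\ell)}(E_1)^\theta,\qquad C_{p'}^{(\ell)}(E_\theta)\le C\,T_{p_0}^{(\ell)}(E_0^*)^{1-\theta}\,T_{p_1}^{(\ell)}(E_1^*)^\theta.$$

**Proof:** Let $W_j$ be $\mathbb C^n$ with the norm $\big(\frac1\pi\int_0^{2\pi}\|{\rm Re}(e^{it}z)\|_j^2\,dt\big)^{1/2}$. This norm extends $\|\cdot\|_j$ and is invariant under conjugation, so Re is a contraction. Consequently real functionals keep their norms on complexification, and $W_j$ is 2-isomorphic, as a real space, to $E_j\oplus_2E_j$.

Let $E_\theta$ be the subspace $\mathbb R^n$ of the complex interpolation space $W_\theta=[W_0,W_1]_\theta$. Part i) is the interpolation inequality for vectors and for functionals.

Complex interpolation of finite-dimensional spaces commutes isometrically with duality and with the formation of vector-valued $L_p$-spaces ([B-L], §§4.5 and 5.1). Interpolating the operator $(x_l)\mapsto\sum\varepsilon_lx_l$ therefore bounds $T_p^{(\ell)}(W_\theta)$ and $T_p^{(\ell)}(W_\theta^*)$ by the two right-hand sides in ii). It remains to use the elementary inequality $C_{p'}^{(\ell)}(W_\theta)\le T_p^{(\ell)}(W_\theta^*)$. ///

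**Proof of Theorem 2:** i) By (K) there is $K\ge1$ with $t_k(X)t_k(X^*)\le Kk^\alpha$ for all $k$. If $r\ge96K$, take
$$k=\min\{n,\lfloor(r/96K)^{1/\alpha}\rfloor\}.$$
Proposition 6 gives $\mu_X(n,2r/3)\le4n\cdot100^{n/k}$. If $2\le r<96K$, it gives $\mu_X(n,2r/3)\le9^n$. In both cases
$$\log\mu_X(n,2r/3)\le C\big(nr^{-1/\alpha}+\log2n\big),$$
with $C$ depending on $K$ and $\alpha$. Now apply Theorem 1 with $\epsilon=1/2$.

ii) Put $\theta=(1/p-1/2)/\alpha\in[0,1]$. For $k\le n$ and $\sigma\subseteq[m]$, apply Lemma 9 to
$$\|x\|_0=k^\alpha\|x\|_\sigma,\qquad\|x\|_1=\|x\|^*_{[m]\setminus\sigma},$$
and call the resulting space $E(n,k,\sigma)$.

By Proposition 8, $E_0$ and $E_1^*$ have type 2, while $E_0^*$ and $E_1$ have type $s'$, all with uniform constants. Since $1/s'=1/2+\alpha$,
$$\frac{1-\theta}2+\frac\theta{s'}=\frac1p,\qquad\frac{1-\theta}{s'}+\frac\theta2=\frac1{q'}.$$
So the spaces $E(n,k,\sigma)$ have type $p$ and cotype $q$ with uniform constants. Their $\ell_2$-sum $X$, over all $n,k,\sigma$, is separable and reflexive, and has type $p$ and cotype $q$.

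By (3), applied to $\sigma$ and to its complement, both endpoint norms satisfy
$$\|u_j\|\le1\quad(j\notin\sigma),\qquad\|u_i\|^*\le k^{-\alpha}\quad(i\in\sigma).$$
By Lemma 9 i) the same holds in $E(n,k,\sigma)$. As $\langle u_i,u_i\rangle=1$, it follows that $\|u_i\|\ge k^\alpha$ for $i\in\sigma$. Thus
$$\nu_X(n,k^\alpha)\ge\lfloor e^{n/(8k)}\rfloor\qquad(1\le k\le n).$$

Take $k=\lceil(2r)^{1/\alpha}\rceil$. If $r\le c(n/\log n)^\alpha$ with $c$ small enough, then $n/k$ exceeds any prescribed constant multiple of $\log n$. Theorem 1 with $\epsilon=1$ gives
$$\log N(S_n(X),r)\ge\tfrac12\lfloor e^{n/(8k)}\rfloor-2n^2\log(20n)\ge e^{n/(16k)}.$$
Since $k\le2(2r)^{1/\alpha}$, this is the required bound. ///

**Remark.** For $\alpha\ge1/2$ we obtain only the optimal exponent of $r$. Alon's rank bound [Al] says that an $m\times m$ matrix with unit diagonal and off-diagonal entries of modulus at most $1/r$, where $2<r\le\sqrt m$, has rank at least $cr^2\log m/\log r$. By Theorem 1, every $X$ therefore satisfies
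$$\limsup_n H(SQ_n(X),r)/n\le Cr^{-2}\log r\qquad(r>4).$$
On the other hand, Theorem 2 ii), applied with $p$ and $q$ moved towards $2$, gives examples with the lower bound $cr^{-\beta}$ for any prescribed $\beta>2$.

## 4. Spaces close to Hilbert space.

It remains to prove Theorem 3. We need two known facts.

The first combines Kwapień's theorem with Tomczak-Jaegermann's theorem on computing type 2 and cotype 2 constants with few vectors (see [TJ], §§13 and 25). For every normed space $E$ and an absolute constant $C$,
$$d_\ell(E)\le C\,T_2^{(\ell)}(E)\,C_2^{(\ell)}(E).\tag6$$

The second is Lemma 1.2 of [Pi3], in dual form: the $n$-dimensional quotients of a fixed $D$-dimensional normed space can be covered by $(7n)^{nD}$ balls of radius $2$.

**Lemma 10.** *Let $Y\subseteq X$ be a closed subspace of codimension $m<n$, and let $r>1$. Then*
$$N(SQ_n(X),10r)\le(7n)^{n(n+m+5^m)}\sum_{e=n-m}^{n+m}N(SQ_e(Y),r).$$

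**Proof:** Let $E=W/V\in SQ_n(X)$, and put
$$G=W/(V\cap Y),\qquad G_0=(W\cap Y)/(V\cap Y).$$
Then $E$ is a quotient of $G$, and $G_0$ is a subspace of $G$ of codimension at most $m$. Moreover $G_0\in SQ_e(Y)$ for some $e$ with $|e-n|\le m$. From a fixed minimal covering of $SQ_e(Y)$ choose a centre $F$ and an isomorphism $A:F\to G_0$ with $\|A\|\le1$ and $\|A^{-1}\|\le r$.

Let $J=5^m$, and lift a $\frac12$-net of $B_{G/G_0}$ to points $g_1,\dots,g_J\in B_G$, repetitions allowed. For each $g\in B_G$, successive approximation gives scalars $a_l$ with $\sum|a_l|\le2$ and $g-\sum a_lg_l\in3B_{G_0}$. Hence the operator
$$F\oplus_1\ell_1^J\to G,\qquad(y,a)\mapsto Ay+\sum_l a_lg_l,$$
has norm at most $1$, and each point of $B_G$ has a preimage of norm at most $3r+2\le5r$. So $E$ is within distance $5r$ of an $n$-dimensional quotient of $F\oplus_1\ell_1^J$. Covering these quotients by balls of radius $2$ finishes the proof. ///

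**Proof of Theorem 3:** i) For each integer $R\ge2$ choose $\ell_R$ such that $\omega(\ell)\ge R$ for $\ell>\ell_R$. Then choose an integer $k=k_R>R^2$ so large that $\theta=2\log R/\log k$ satisfies $\ell_R^\theta\le2$.

For $n\ge k$ take the vectors of Lemma 7. For $\sigma\subseteq[m]$ apply Lemma 9 to
$$\|x\|_0=|x|,\qquad\|x\|_1=\max\Big\{|x|,\ \sqrt k\max_{i\in\sigma}|\langle x,u_i\rangle|\Big\}.$$
Since $k^{\theta/2}=R$, the resulting space $G(R,n,\sigma)$ satisfies
$$|x|\le\|x\|\le R|x|,\qquad\|u_j\|\le1\quad(j\notin\sigma),\qquad\|u_i\|^*\le1/R\quad(i\in\sigma).\tag7$$

Every normed space has $T_2^{(\ell)}\le\sqrt\ell$, and Euclidean space has $T_2^{(\ell)}=1$. So Lemma 9 ii), (6) and (7) give
$$d_\ell(G(R,n,\sigma))\le\min\{R,C\ell^\theta\}\le2C\omega(\ell).$$

Let $X$ be the $\ell_2$-sum of all these spaces. A subspace of $X$ of dimension at most $\ell$ lies in the $\ell_2$-sum of its coordinate projections, each of dimension at most $\ell$. Hence $d_\ell(X)\le2C\omega(\ell)$.

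By (7), $\nu_X(n,R)\ge\lfloor e^{n/(8k_R)}\rfloor$ for $n\ge k_R$. Given $r>1$, take $R\ge2r$. Theorem 1 yields
$$\liminf_n H(S_n(X),r)/n\ge1/(8k_R).$$

ii) Let $X$ be asymptotically Hilbertian with constant $K$, and put $r=128K^2$. Fix $k$ and choose a closed subspace $Y$ of finite codimension with $d_{2^k}(Y)\le K$.

Clearly $t_k(Y)\le K$. Also $t_k(Y^*)\le K$. Indeed, given $f_1,\dots,f_k\in B_{Y^*}$, choose an almost norming vector for each of the $2^k$ sums $\sum\pm f_l$, and restrict the functionals to the span of these vectors. That span is $K$-isomorphic to a Euclidean space, and so is its dual.

Proposition 6 and Theorem 1 now give, for every $e$,
$$\log N(SQ_e(Y),r)\le24k\,\big(e\log(20e)\big)^2\,100^{e/k}.$$
The codimension of $Y$ does not depend on $n$, so by Lemma 10,
$$\limsup_n\frac{H(SQ_n(X),10r)}n\le\frac{\log100}k.$$
The radius $10r$ does not depend on $k$. Letting $k\to\infty$ proves (Q). ///

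**Remark.** In part ii), "for some $r$" cannot be replaced by "for all $r$". If we keep only $R=2$ in the construction of part i), we get a space isomorphic to $\ell_2$ which, by Theorem 1, fails (P) for every $1<r<2$. Failure at small radii for a space isomorphic to $\ell_2$ can also be deduced from §2 of [Pi3].

## References.

[A-M-M-S-W] Aiyer, S., Mansour, Y., Moran, S., Shao, H., Waknine, T.: Scale-sensitive shattering: learnability and evaluability at optimal scale. arXiv:2605.13684 (2026).

[Al] Alon, N.: Perturbed identity matrices have high rank: proof and applications. Combin. Probab. Comput. **18**, 3–15 (2009).

[A-H-H-M] Alon, N., Hanneke, S., Holzman, R., Moran, S.: A theory of PAC learnability of partial concept classes. Proc. 62nd IEEE Symposium on Foundations of Computer Science (2021).

[B-L] Bergh, J., Löfström, J.: Interpolation spaces. An introduction. Springer (1976).

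[F-P-R-U] Foucart, S., Pajor, A., Rauhut, H., Ullrich, T.: The Gelfand widths of $\ell_p$-balls for $0<p\le1$. J. Complexity **26**, 629–640 (2010).

[Gl] Gluskin, E.D.: The diameter of the Minkowski compactum is approximately equal to $n$. Functional Anal. Appl. **15** (1981).

[H-T] Huang, H., Tikhomirov, K.: Cotype of random polytopes. arXiv:2603.04749 (2026).

[LRT] Litvak, A.E., Rudelson, M., Tomczak-Jaegermann, N.: On approximation by projections of polytopes with few facets. Israel J. Math. **203**, 141–160 (2014).

[PD] Pisier's dichotomy. Preprint, arXiv:2612.36542 (2026).

[Pi1] Pisier, G.: Holomorphic semi-groups and the geometry of Banach spaces. Ann. of Math. **115**, 375–392 (1982).

[Pi2] Pisier, G.: The volume of convex bodies and Banach space geometry. Cambridge University Press (1989).

[Pi3] Pisier, G.: On the metric entropy of the Banach–Mazur compactum. Mathematika **61**, 179–198 (2015); arXiv:1306.5325.

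[TJ] Tomczak-Jaegermann, N.: Banach–Mazur distances and finite-dimensional operator ideals. Pitman Monographs **38** (1989).
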